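\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\Add}{\mathrm{Add}(\kappa,1)}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\res}{{\restriction}}
\newcommand{\cC}{\mathcal C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bb}{\mathbb}

\begin{document}

\title{Prescribing an initial segment of the implicitly constructible universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Products of a Jensen-type forcing are used to show that any r ank initial
segment of any symmetric extension of $L$ is also an initial segment of the
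implicitly constructible universe $\Imp$ in some generic extension of $L$.
For instance, $\Imp$ can contain an amorphous set, and its reals can be a
countable union of countable sets.
\end{abstract}

\section{Introduction}

A subset $A$ of a transitive set $K$ is \emph{implicitly definable} over $K$
if it is the only subset of $K$ with $\langle K,\in,A\rangle\models\varphi$,
for some formula $\varphi$ with parameters in $K$. Iterating this operation in
place of G\"odel's gives the levels $\Imp_\beta$ and the inner model $\Imp$ of
Hamkins and Leahy \cite{HL}. It satisfies ZF and lies between $L$ and HOD.
Each of its elements is singled out by a definition, so one might expect it to
resemble $L$. What can $\Imp$ look like?

Hamkins and Leahy asked how much $\Imp$ can be controlled by forcing, and
whether it must satisfy the axiom of choice. Groszek and Hamkins \cite{GH}
found models with $\Imp\models\neg\mathrm{CH}$, with $\Imp\ne\mathrm{HOD}$, and
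with $\Imp^{\Imp}\ne\Imp$. They left the question of choice open. The next
theorem shows that below any given rank, $\Imp$ can be anything that forcing
over $L$ produces, with or without choice.

\begin{theorem}\label{main}
Let $M$ be an inner model of {\rm ZF} in a set-generic extension of $L$, and
let $\alpha_0$ be an ordinal. There is a set-generic extension of $L$ in which
$\Imp\cap V_{\alpha_0}=M\cap V_{\alpha_0}$.
\end{theorem}

So a sentence of the form $\exists\alpha\,(V_\alpha\models\varphi)$ which holds
in some symmetric extension of $L$ holds in the $\Imp$ of some model of ZFC.
The classical models (see \cite{Jech,JechAC}) now give the following.

\begin{corollary}
Each of these statements can hold in $\Imp$, if {\rm ZFC} is consistent: there
is an infinite Dedekind-finite set of reals; there is an amorphous set; the
reals are a countable union of countable sets. If an inaccessible cardinal is
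consistent, then $\Imp$ can satisfy ``every set of reals is Lebesgue
measurable''.
\end{corollary}

The theorem concerns initial segments only, and our $\Imp$ has additional sets
of high rank. We do not know whether $M$ can be an arbitrary model of ZF, or
whether $\Imp$ can satisfy the axiom of determinacy.

The starting point is the theorem of Kanovei and Lyubetsky \cite{KL} that a
finite-support product of Jensen's forcing \cite{Jen70} adds no Jensen reals
except its coordinates. The set of coordinates is then definable, while its
enumeration is not. Enayat \cite{En} had earlier used the symmetric part of this
extension to obtain a definable Dedekind-finite set. We prove a version for
products arranged along a graph. It makes a copy of the membership relation of
$M\cap V_{\alpha_0}$ definable from the finite pieces of a generic object.

These pieces must enter $\Imp$ although their sequence does not. We record each
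piece in the \emph{stage} at which certain other sets enter the hierarchy.
Those sets all arrive eventually, so a limit level forgets the record. A set is
delayed by adding duplicates of it; duplicates are also how \cite{GH} destroys
uniqueness. The main difficulty is to show that no later level detects the
duplicates, and this needs fine structure.

Ladder uniformization goes back to Shelah (see \cite{DS}), coding by ladders to
\cite{AS}, and self-coding to \cite{JS}. The game in Section~\ref{above} is in
the manner of Chang and Moschovakis \cite{CM}. A related loss of choice, in a
hierarchy based on an extended logic, appears in \cite{KMV}.

We freely use Easton's lemma, the intermediate model theorem, absorption by the
collapse \cite{Jech}, and set forcing over admissible sets. The forcing $\Add$
is always computed in $L$.

\section{Implicit definability and coded sets}

In this section we argue in any model of ZFC. We consider a continuous sequence
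$\langle I_\beta\rangle_{\beta\ge\beta_*}$ in which $I_{\beta+1}$ consists of
the sets implicitly definable over $I_\beta$. It starts either with
$I_\omega=V_\omega$, so that $I_\beta=\Imp_\beta$, or with the set
$I_\lambda=X$ of Section~\ref{ext}.

We use the Quine--Rosser pair $(x,y)=\{u^0:u\in x\}\cup\{v^1:v\in y\}$. Here
$u^0$ results from $u$ by replacing each natural number $n\in u$ with $n+1$,
and $u^1=u^0\cup\{0\}$. A finite sequence $\langle x_i\rangle_{i<n}$ is
$\{(0,n)\}\cup\{(i+1,z):i<n,\ z\in x_i\}$. Every $I_\beta$ is closed under
these operations. Indeed, at a successor step the result is a subset of the
preceding level which is interdefinable with the arguments, so it is implicitly
definable along with them. Thus relations on $I_\beta$ are subsets of
$I_\beta$.

\begin{lemma}\label{surj}
Some surjection $I_\beta\to I_{\beta+1}$ is definable over $I_{\beta+1}$.
\end{lemma}
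\begin{proof}
If $A$ is implicitly definable over $I_\beta$, then so is the satisfaction
relation of $\langle I_\beta,\in,A\rangle$. Send $\langle\varphi,p\rangle$ to
$A$ if $A$ is the only set having a satisfaction relation in $I_{\beta+1}$ that
makes $\varphi(p)$ true. Send everything else to $\emptyset$.
\end{proof}

\begin{definition}
For a well-founded relation $E$ let $\pi_E(d)=\{\pi_E(d'):d'\mathrel Ed\}$. For
a limit $\alpha>\beta_*$, let $\cC_\alpha$ consist of all $\pi_E(d)$ with
$E,d\in I_\alpha$ and $E$ well-founded. The \emph{rank over} a transitive set
$K$ is defined like the usual rank, except that elements of $K$ get rank $0$.
\end{definition}

\begin{lemma}\label{codes}
Let $\alpha=\beta_1+\omega^\varepsilon$, where $\beta_1\ge\beta_*$ and
$\varepsilon\ge1$.
\begin{enumerate}
\item[\rm(i)] $\cC_\alpha$ is transitive and contains every $I_\beta$,
$\beta<\alpha$. It is closed under pairs, unions, ordinal sums and products,
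and collapses of well-founded relations. If $P\in\cC_\alpha$ is transitive,
then $\cC_\alpha$ contains all relations implicitly definable over $P$, and
$L_\zeta(P)$ for all $\zeta\in\cC_\alpha$.
\item[\rm(ii)] $I_\alpha$ consists of those $x\in\cC_\alpha$ whose rank over
$I_{\beta_1}$ is less than $\omega^\varepsilon$. In particular, if
$x\in\cC_\alpha$ and $x\subseteq I_\beta$ with $\beta<\alpha$, then
$x\in I_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A relation given by first-order recursion along a well-founded relation is
implicitly definable. This applies to the congruence $\pi_E(d)=\pi_E(d')$, and
to truth in the ramified language of $L_\zeta(P)$. An implicit definition over
$P$ lifts to the codes of elements of $P$ if we require the solution to respect
the congruence. The other operations are first-order on codes.

(ii) Elements of $I_{\beta_1+\zeta}$ have rank at most $\zeta$ over
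$I_{\beta_1}$. Conversely, let $E\in I_\beta$ be well-founded, with
$\beta_1\le\beta<\alpha$. For $\gamma\ge\beta$, the relation
$y=\pi_E(d)\in I_\gamma$ is given by recursion on $y$, so it lies in
$I_{\gamma+1}$. Hence $\pi_E(d)\subseteq I_\gamma$ implies
$\pi_E(d)\in I_{\gamma+2}$. By induction, $\pi_E(d)\in I_{\beta+2\cdot\zeta+2}$
whenever its rank over $I_{\beta_1}$ is at most $\zeta$.
\end{proof}

\begin{lemma}[essentially from \cite{GH}]\label{sandwich}
Let $N\subseteq W^-\subseteq W\subseteq W^+$, where $W^-$ and $W^+$ are generic
extensions of $N$ by the same weakly homogeneous forcing. Then every
$\Imp_\beta^W$ belongs to $N$.
\end{lemma}
\begin{proof}
Consider a formula over a set in $N$. It has no solution, one solution, or
several solutions in $W^-$ exactly when it does in $W^+$, and hence in $W$. A
unique solution lies in $N$. So the hierarchy of $W$ is computed in $N$ by
means of the forcing relation.
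\end{proof}

\section{A Jensen-type forcing over a graph}

Here we argue in $L$. Fix a regular uncountable $\mu$, and let $C$ be the set
of $\delta<\mu^+$ of cofinality $\mu$. Let
$\langle A_\delta\rangle_{\delta\in C}$ be the canonical diamond sequence for
subsets of $L_{\mu^+}$. We shall choose one forbidden triple
$x_\delta\in(2^\delta)^3$ for each $\delta\in C$.

\begin{definition}
A triple of binary sequences of a common length $\gamma\le\mu^+$ is
\emph{$\mu$-good} if its restrictions of length less than $\mu^+$ are
constructible, and its restriction to $\delta$ differs from $x_\delta$ for all
$\delta\in C$, $\delta\le\gamma$.

Let $\Gamma\in L_{\mu^+}$ be a directed graph. A condition $t\in\bb J_\mu(\Gamma)$
of \emph{height} $\gamma<\mu^+$ assigns an element of $2^\gamma$ to each vertex
and each edge. We require $t[\varepsilon]=(t(u),t(v),t(\varepsilon))$ to be
$\mu$-good for every edge $\varepsilon=(u,v)$. The order is end-extension.

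The triples $x_\delta$ are defined by recursion. Suppose that $A_\delta$ codes a
graph $\Gamma$, a condition $p$, and a map $\Phi$ from conditions to triples.
Suppose also that there is an assignment $t\supseteq p$ of height $\delta$ whose
proper restrictions are conditions, and for which
$\bigcup_{\gamma<\delta}\Phi(t\res\gamma)$ is a triple of length $\delta$
different from every $t[\varepsilon]$. Then $x_\delta$ is this triple, for the
$<_L$-least such $t$. Otherwise $x_\delta$ is the zero triple.
\end{definition}

The sequence $\langle x_\delta\rangle$ is definable over $L_{\mu^+}$.

\begin{lemma}\label{Jext}
{\rm(i)} Let $\Gamma'$ be a subgraph of $\Gamma$, let $t\in\bb J_\mu(\Gamma)$,
and let $t'\in\bb J_\mu(\Gamma')$ extend the restriction of $t$ to $\Gamma'$.
Then some extension of $t$ restricts to $t'$. Also $t$ has extensions of all
greater heights.

{\rm(ii)} $\bb J_\mu(\Gamma)$ is ${<}\mu$-closed and adds no $\mu$-sequences of
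ordinals.
\end{lemma}
\begin{proof}
(i) Let $\gamma\le\gamma'$ be the old and new heights. Continue the vertices
outside $\Gamma'$ by zeros. There are at most $\mu$ ordinals $\delta\in C$ with
$\gamma<\delta\le\gamma'$, and each is at least $\gamma+\mu$. So on
$[\gamma,\gamma+\mu)$ we can make the sequence of each edge outside $\Gamma'$
differ from the third entry of each of these $x_\delta$.

(ii) Closure holds because nothing is forbidden at cofinalities below $\mu$.
Given $p$ and $\mu$ dense open sets, put them into an elementary submodel $Y$
of a large level of $L$. Take $Y$ of size $\mu$, closed under
${<}\mu$-sequences, with $\delta=Y\cap\mu^+\in C$. Extend $p$ by one digit so
that every edge sequence disagrees with the third entry of $x_\delta$. Continue
for $\mu$ steps inside $Y$, meeting the dense sets, with heights cofinal in
$\delta$. The union is a condition.
\end{proof}

The next theorem plays the role of the product theorem of \cite{KL}.

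\begin{theorem}\label{only}
In a $\bb J_\mu(\Gamma)$-generic extension of $L$, the only $\mu$-good triples
of length $\mu^+$ are the generic triples of the edges of $\Gamma$.
\end{theorem}
\begin{proof}
Let $p$ force that $\dot b$ is another one. There are at most $\mu$ edges. By
Lemma~\ref{Jext}(ii), we may therefore assume that $p$ decides an initial part
of $\dot b$ which disagrees with every $p[\varepsilon]$. For $q\le p$ let
$\Phi(q)$ be the longest initial part of $\dot b$ decided by $q$, cut off at
the height of $q$.

Choose $Y$ as in the last proof, containing these objects, such that $A_\delta$
codes $\Gamma$, $p$ and $\Phi\cap L_\delta$. A descending $\mu$-sequence in $Y$
gives an assignment of the kind sought in the definition of $x_\delta$. Let $t$
be the one chosen there. No $t[\varepsilon]$ equals $x_\delta$, so $t$ is a
condition. It forces $\dot b\res\delta=x_\delta$, a contradiction.
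\end{proof}

\section{Ladders and self-coding functions}\label{ladders}

In $L$, fix a regular uncountable $\kappa$. Split the ordinals below $\kappa^+$
of cofinality $\kappa$ into stationary sets $E$ and $E'$. For $\delta\in E$ fix
an increasing cofinal \emph{ladder} $\eta_\delta:\kappa\to\delta$. A
\emph{colouring} is a map $c:E\to2^\kappa$. A function $f:\kappa^+\to2$
\emph{uniformizes} $c$ if $f\circ\eta_\delta=^*c(\delta)$ for all $\delta\in E$,
where $=^*$ means equality off a bounded subset of $\kappa$.

\begin{definition}
Let $|J|=\kappa^+$. The forcing $\bb A_J$ of partial maps
$J\times E\to2^\kappa$ of size at most $\kappa$ adds colourings
$c=\langle c_j\rangle_{j\in J}$.

In $L[c]$, let $\bb D_J$ consist of the partial functions
$p:J\times\kappa^+\to2$ of the following form. The domain of $p$ is the union of
fewer than $\kappa$ points and fewer than $\kappa$ sets
$\{j\}\times\ran\eta_\delta$. On each of the latter,
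$p(j,\eta_\delta(\cdot))=^*c_j(\delta)$. The order is reverse inclusion.

Put $\bb B_J=\bb A_J*(\bb D_J\times\bb D_J)$. It adds $c$ and two uniformizing
functions $f_j,f'_j$ for each $c_j$.
\end{definition}

Conditions of $\bb D_J$ are constructible. Two of them are compatible exactly
when their union is a function. They can disagree only on a set of size less
than $\kappa$, and flipping the values on that set is an automorphism. So
$\bb D_J$ is weakly homogeneous, and so is its restriction to any set of
coordinates, even one chosen in an outer model.

The forcing $\bb B_J$ has a dense ${<}\kappa$-closed subset of size $\kappa^+$.
It factors along constructible partitions of $J$, and permutations of $J$ show
that it is weakly homogeneous.

Identify $J$ with $\kappa^+$. For $\delta\in E'$, the restriction
$p\res\delta^2$ of $p\in\bb D_J$ to $\delta\times\delta$ is a condition bounded
below $\delta$. Any extension of it within $\delta\times\delta$ is compatible
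with $p$. So the conditions within $\delta\times\delta$ form a complete
subforcing. This subforcing is constructible, atomless, ${<}\kappa$-closed and
of size $\kappa$, hence equivalent to $\Add$. Pressing down on $E'$ shows that
$\bb D_J\times\bb D_J$ is $\kappa^+$-cc.

\begin{lemma}\label{nonunif}
Force over $L$ with $\bb S\times\bb B_J$, where $|\bb S|\le\kappa$. Then $c_j$
has no uniformizing function in the model generated by the $\bb S$-generic set,
$c$, and all $f_i,f'_i$ with $i\ne j$.
\end{lemma}
\begin{proof}
Argue in $L[\langle c_i\rangle_{i\ne j}]$. The model in question is an extension
by $\bb A\times\bb R$, where $\bb A$ adds $c_j$ and is ${\le}\kappa$-closed,
and $\bb R$ is $\kappa^+$-cc. Let $\dot f$ be a name. Below any given condition
of $\bb A$, build a continuous descending sequence
$\langle a_\gamma\rangle_{\gamma<\kappa^+}$ such that $a_{\gamma+1}$ reduces
$\dot f(\gamma)$ to an $\bb R$-name.

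Take $\delta\in E$ with $\operatorname{dom}a_\delta\subseteq\delta$. Then
$a_\delta$ reduces $\dot f\circ\eta_\delta$ to an $\bb R$-name. By the chain
condition, at most $\kappa$ many $=^*$-classes of ground model elements of
$2^\kappa$ can contain its value. Extend $a_\delta$ by choosing $c_j(\delta)$
outside these classes.
\end{proof}

\begin{definition}
Let $\Sigma=(\kappa^+\times2)^{<\omega}$. Given functions
$\langle f_s\rangle_{s\in\Sigma}$, call the empty string \emph{active}, and call
$s^\frown(\alpha,\epsilon)$ active if $s$ is active and $f_s(\alpha)=\epsilon$.
The \emph{active part} of the family is its restriction to the active strings.
An active part is a \emph{solution} for $\langle c_s\rangle_{s\in\Sigma}$ if
$f_s$ uniformizes $c_s$ for all active $s$.
\end{definition}

If $f$ is a solution and no inactive $c_s$ can be uniformized, then $f$ is the
only solution. Indeed, if $s$ is active in another solution $f^*$, then so is
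$s^\frown(\alpha,f^*_s(\alpha))$. This string must be active in $f$, so
$f_s(\alpha)=f^*_s(\alpha)$.

Suppose now that $J=Y\times\Sigma$. Let $\bb D_J^{\rm act}$ consist of those
$p\in\bb D_J$ such that $p((y,s),\alpha)=\epsilon$ whenever $p$ is nonempty at
the coordinate $(y,s^\frown(\alpha,\epsilon))$.

\begin{lemma}\label{act}
The active parts of a $\bb D_J$-generic family form a
$\bb D_J^{\rm act}$-generic family.
\end{lemma}
\begin{proof}
Extend a given $q\in\bb D_J$ so that it decides the activity of each coordinate
it mentions. Let $p$ be its part on the active ones. Every extension
$p'\in\bb D^{\rm act}_J$ of $p$ is empty on the coordinates that $q$ makes
inactive. So $q\cup p'$ is a condition, and it forces $p'$ into the active part.
\end{proof}

\begin{theorem}\label{local}
Let $W\supseteq L[c]$ be a model of {\rm ZFC} in which $\kappa$ and $\kappa^+$
are regular and $E'$ is stationary. In $W$, let $\mathcal K$ be a family of maps
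from $\kappa$ to a set $K$. Assume that for every sequence
$\langle z_i\rangle_{i<\kappa^+}$ in $K$ there is $k\in\mathcal K$ such that
$\{i:z_i\in\ran k\}$ has order type at least $\kappa\cdot\kappa$.

Let $T\subseteq K$ lie in a $\bb D_J$-generic extension of $W$, and let
$k^{-1}(T)\in W$ for all $k\in\mathcal K$. Then $T$ lies in an $\Add$-generic
extension of $W$.
\end{theorem}
\begin{proof}
Otherwise some $p$ forces the hypothesis on $\dot T$, and forces that $\dot T$ is
not added by the restriction to any $\delta\times\delta$, $\delta\in E'$. For
each large $\delta\in E'$ there are then $z_\delta\in K$ and
$r^0_\delta,r^1_\delta\le p$ which decide $z_\delta\in\dot T$ oppositely and
satisfy $r^0_\delta\res\delta^2=r^1_\delta\res\delta^2$. If there were none, $T$
could be read off the restricted generic set.

By Fodor's lemma this common restriction is a fixed $t$ on a stationary set.
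Thin that set to a set $H$ of size $\kappa^+$ such that $r_\delta^0,r_\delta^1$
lie within $\delta'\times\delta'$ whenever $\delta<\delta'$ are in $H$. Choose
$k$ such that $H'=\{\delta\in H:z_\delta\in\ran k\}$ has order type at least
$\kappa\cdot\kappa$. Let $q\le t$ decide $k^{-1}(\dot T)$.

A single ladder meets the domain of $r^0_\delta\setminus t$ or of
$r^1_\delta\setminus t$ only for a set of $\delta\in H$ of order type at most
$\kappa$. A union of fewer than $\kappa$ such sets has order type less than
$\kappa\cdot\kappa$. So for some $\delta\in H'$ the condition $q$ is compatible
with both $r^0_\delta$ and $r^1_\delta$. But $q$ decides $z_\delta\in\dot T$.
\end{proof}

\section{The generic extension}\label{ext}

Let $M\subseteq L[G]$ and $\alpha_0$ be as in Theorem~\ref{main}; we may assume
$\alpha_0>\omega$. Put $Z=M\cap V_{\alpha_0}$, so that $L(Z)\cap V_{\alpha_0}=Z$.
Let $e:\omega\to Z$ be $\Col(\omega,Z)$-generic over $L[G]$. Let $\Gamma$ be the
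graph on $\omega$ with an edge $(m,n)$ whenever $e(m)\in e(n)$. Then
$L(Z)[e]=L[\Gamma]$ is an intermediate model of ZFC, so it equals $L[G_*]$ for a
set $G_*$ generic over $L$ for some $\bb P_*\in L$.

In $L$, fix a regular $\nu>\max(|\bb P_*|,\alpha_0)$, and put
\[
\kappa=\nu^{++},\qquad\mu_n=\kappa^{+(2n+2)},\qquad\lambda=\sup\nolimits_n\mu_n .
\]
Successor cardinals in this notation are those of $L$. We add the following
objects, mutually generic over $L[G_*]$.
\begin{enumerate}
\item[(G1)] A set $g$ generic for the finite-support forcing
$\bigcup_F\bb J_\nu(\Gamma\res F)$, where $F\subseteq\omega$ is finite. A stronger
condition has a larger $F$ and end-extends the weaker one. By Lemma~\ref{Jext},
the restriction $g_n$ of $g$ to the first $n$ vertices is
$\bb J_\nu(\Gamma\res n)$-generic. Let $a_n$ be the sequence added at vertex $n$.
\item[(G2)] A $\bb B_{J_0\cup J_1}$-generic family. Here
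$J_1=\omega\times\nu^+\times\Sigma$, and $J_0$ is a set of $\kappa^+$ spare
coordinates.
\item[(G3)] A set generic for $\Col(\omega,\nu^+)\times\Add$.
\item[(G4)] A set generic for the full-support product
$\prod_n\bb J_{\mu_n}(\Delta)$, formed in $L$. The graph $\Delta$ consists of
disjoint edges with labels in $2\times\kappa^+\times2$. We work below a condition
in which the first vertex of each edge starts with a code of its label.
\end{enumerate}
Call the resulting model $U^+$. Our models are submodels of it.

\begin{definition}
Let $c^n=\langle c_{n\xi s}\rangle_{\xi,s}$. Let $f^{n\xi}$ be the active part of
$\langle f_{n\xi s}\rangle_{s}$, and let $f^n=\langle f^{n\xi}\rangle_{\xi<\nu^+}$.
Code $c^n$ and $f^n$ canonically by $\tilde c^n,\tilde f^n\in2^{\kappa^+}$. The
\emph{keys} $K^n_0$ and $K^n_1$ are the families of generic $\mu_n$-good triples
with labels $(0,i,\tilde c^n(i))$ and $(1,i,\tilde f^n(i))$ respectively, for
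$i<\kappa^+$. Put $b_n=\langle c^n,f^n,K^n_0,K^n_1\rangle$.

Let $B\subseteq\lambda$ canonically code $\langle b_n\rangle_{n<\omega}$, with all
the $c^n,f^n$ coded below $\kappa^+$ and the $n$th keys below $\mu_n^+$. Let
$G_1$ consist of $G_*$, $g$, the set (G3), and the part of (G2) on $J_0$. Let
$y_n\subseteq\nu^+$ canonically code $g_{n+1}$. Finally put
\[
U_0=L[B,G_1],\qquad
U=U_0[\langle f'_{n\xi s}:n<\omega,\ \xi\in y_n,\ s\in\Sigma\rangle],
\]
\[
N_n=L[g_n,b_0,\dots,b_{n-1}],\qquad X=\bigcup\nolimits_n H(\lambda)^{N_n}.
\]
The functions $f'_{n\xi s}$ in $U$ are the \emph{duplicates}.
\end{definition}

The set $G_1$ is generic over $L[B]$ for a forcing $\bb S\in L$ of size
$\kappa^+$. We shall prove that $\Imp^U=L(X)$.

By Lemma~\ref{Jext}(ii) and Easton's lemma, the factors of (G4) from $n$ on add
no $\mu_n$-sequences of ordinals to $L$. Hence they add none to an extension of
$L$ by a forcing of size at most $\mu_n$. This and Section~\ref{ladders} have the
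following consequences.
\begin{itemize}
\item In $U^+$, all cardinals from $\kappa$ to $\lambda$ are preserved, and $E'$
is stationary.
\item Each set of ordinals of size $\kappa$ in $U^+$ is covered by a
constructible set of size $\kappa$.
\item All bounded subsets of $\kappa$ in $U^+$ belong to $U_0$.
\item All bounded subsets of $\lambda$ in $U_0$ belong to $L_\lambda[B,G_1]$.
\end{itemize}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(i)] The $\mu_n$-good triples of length $\mu_n^+$ in $U$ are exactly
those in $K^n_0$ and $K^n_1$.
\item[\rm(ii)] The $\nu$-good triples of length $\nu^+$ in $X$ are exactly those
added by $g$ at the edges of $\Gamma$.
\item[\rm(iii)] If $\xi\notin y_n$, then $f^{n\xi}$ is the only solution for
$\langle c_{n\xi s}\rangle_s$ in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The factors of (G4) above $n$ add no subsets of $\mu_n^+$. Everything below
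the $n$th factor has size less than $\mu_n$, so it adds no subset of $\mu_n^+$
whose proper initial parts are all old. Hence a good triple lies in the extension
of $L$ by the $n$th factor alone, and Theorem~\ref{only} applies. If a label is
not used in the keys, then $U$ is contained in the extension which omits that
edge. The same argument for the smaller graph excludes its triple.

(ii) Subsets of $\nu^+$ in $N_n$ belong to $L[g_n]$. Apply Theorem~\ref{only}.

(iii) Let $s$ be inactive in $f^{n\xi}$. Then $U$ is contained in the submodel of
$U^+$ which omits $f_{n\xi s}$ and $f'_{n\xi s}$. Since (G4) adds no subsets of
$\kappa^+$, Lemma~\ref{nonunif} shows that $c_{n\xi s}$ has no uniformizing
function there.
\end{proof}

By (i), $B$ is definable over $X$. By (ii), so are $A=\{a_n:n<\omega\}$ and
$R=\{(a_m,a_n):e(m)\in e(n)\}$. The collapse $\pi_R$ sends $a_n$ to $e(n)$.
Therefore $Z\in L(X)$. We index the levels of $L(X)$ by their heights, so that
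$L_\lambda(X)=X$.

\begin{lemma}\label{sym}
{\rm(i)} $L(X)\cap V_{\alpha_0}=Z$.

{\rm(ii)} $U_0=L(X)[G_2]$, where $G_2$ is generic for a weakly homogeneous
forcing $\bb T\in L_{\lambda\cdot2}(X)$ which has $\Add$ as a factor.
\end{lemma}
\begin{proof}
Let $G'$ consist of (G2) and (G4). The pair $(e,g)$ is generic over $L(Z)[G']$
for the forcing whose conditions are a finite partial map $\omega\to Z$ together
with a condition of $\bb J_\nu$ on the corresponding finite graph. Finite
permutations of $\omega$ act on this forcing and leave $X$ unchanged. Each element
of $L(X)$ is definable from $X$, some $g_n$, and parameters in $L(Z)[G']$.

(i) Let $x\subseteq Z$ in $L(X)$ be so defined from $g_n$. Consider two conditions
whose restrictions to the first $n$ vertices are in the generic filter. A
permutation fixing these vertices moves the other vertices of one condition away
from those of the other. By Lemma~\ref{Jext}(i) the two conditions are then
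compatible. So they cannot decide $z\in x$ oppositely, for any $z\in Z$. It
follows that $x\in L(Z)[G',g_n]$.

Now $(G',g_n)$ is generic over $L(Z)[e]$ for a forcing which is
${<}\nu$-closed in $L$. It adds no reals to $L(Z)[e]$, where $Z$ is countable. So
$x\in L(Z)[e]$, and mutual genericity gives $x\in L(Z)$. Induction on rank
completes the proof.

(ii) Let $\bb Q$ be the forcing of finite partial injections $\omega\to A$. It is
weakly homogeneous. We claim that $\vec a=\langle a_n\rangle_n$ is
$\bb Q$-generic over $L(X)$. Suppose that a condition $p$ of the generic filter
forces that $\vec a$ misses a dense set $D\in L(X)$ defined from $g_n$. Take
$m\ge n$ above the vertices of $p$, and take $q\in D$ extending $\vec a\res m$. A
finite permutation fixing the first $m$ vertices turns $\vec a$ into an extension
of $q$. It preserves $p$ and $D$, a contradiction.

From $X$ and $\vec a$ we recover $\Gamma$, $G_*$ and $g$. So we can take
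$\bb T=\bb Q\times\Col(\omega,\nu^+)\times\Add\times\bb B_{J_0}$.
\end{proof}

Call $\theta>\lambda$ \emph{admissible} if $L_\theta[B]$ is admissible. The
recovery just described takes fewer than $\lambda$ steps, so $G_1$ has a
$\bb T$-name in $L_{\lambda\cdot\omega}(X)$. For admissible $\theta$ we thus have
$L_\theta[B,G_1]=L_\theta(X)[G_2]$. This set is admissible, $X$ has size $\lambda$
in it, and $L_\theta(X)$ is admissible too.

\section{The hierarchy up to $\lambda$}

\begin{theorem}\label{lower}
$\Imp_\lambda^U=X$.
\end{theorem}
\begin{proof}
Fix $n$, and put $\beta=\mu_n^+$ and $K=\Imp^U_\beta$.

We first show that $K\in N_n$. Let $W$ be generated like $U$, but without the keys
of index $n$ or more. It has the same subsets of $\mu_n$ as $U$, so
$K=\Imp_\beta^W$. By absorption, $G_*$, $g$ and the collapse in (G3) generate a
$\Col(\omega,\nu^+)$-generic extension of $L[g_n]$.

Obtain $W^-$ from $N_n$ by adding this collapse, the $\Add$-generic set, the
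duplicates of index less than $n$, and the part of (G2) on $J_0$. The set of
coordinates of these duplicates belongs to $N_n$. Obtain $W^+$ in the same way,
with $J_0$ enlarged by all coordinates $(m,\xi,s)$, $m\ge n$. Then
$W^-\subseteq W\subseteq W^+$, and the two forcings over $N_n$ are isomorphic and
weakly homogeneous. Lemma~\ref{sandwich} gives $K\in N_n$. As $n$ is arbitrary,
$\Imp_\lambda^U\subseteq X$.

By Lemma~\ref{codes} we have $L_\beta\subseteq K$, so $\mu_n$-goodness is
expressible over $K$. By Lemma~\ref{basic}(i), $b_n$ is implicitly definable over
$K$: it is the only choice of two functions in $2^{\kappa^+}$ together with good
triples carrying the corresponding labels. For $\xi<\nu^+$ put
$T_\xi=\langle c^n,K^n_0,f^{n\xi}\rangle$. We claim that
\[
T_\xi\in\Imp^U_{\beta+1}\iff\xi\notin y_n .
\]
If $\xi\notin y_n$, this follows from Lemma~\ref{basic}(i) and (iii).

Let $\xi\in y_n$, and let $T_\xi$ satisfy a formula $\varphi$ over $K$. By
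Lemma~\ref{act}, $f^{n\xi}$ is generic over $N_n[c^n,K^n_0]$, a model which
contains $K$. So $\varphi$ is forced by some condition $p\subseteq f^{n\xi}$. Flip
the duplicates $\langle f'_{n\xi s}\rangle_s$ on a constructible set of size less
than $\kappa$ so that they extend $p$. The active part of the result is generic
for the same forcing, lies in $U$, and differs from $f^{n\xi}$. So $\varphi$ has a
second solution, and the claim is proved.

Thus $y_n$ is definable from $b_n$ and $\Imp^U_{\beta+1}$. Hence $b_n$ and
$g_{n+1}$ belong to $\Imp_\lambda^U$ for every $n$. Lemma~\ref{codes} now gives
$X\subseteq\Imp^U_\lambda$.
\end{proof}

\section{Pinning down levels of $L(X)$}

In this section and the next we argue in $U_0$. We let
$\langle I_\beta\rangle_{\beta\ge\lambda}$ be the hierarchy starting with
$I_\lambda=X$, computed in $U_0$. By Lemma~\ref{sym}(ii), every $I_\beta$ belongs
to $L(X)$. We need to know that its elements appear in $L(X)$ at levels which the
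hierarchy can itself code.

Write $J_\delta$ for the level of height $\delta$ in Jensen's hierarchy relative
to $B$. We use fine structure \cite{Jen72,SZ} in the following form, relativized
as usual by putting $\lambda\cup\{B\}$ into all hulls.

\begin{fact}\label{fs}
Let $\rho>\lambda$ be a cardinal of $J_\delta$, or let $\rho=\delta$.
\begin{enumerate}
\item[\rm(a)] Bounded subsets of $\rho$ in $J_\delta$ belong to $J_\rho$. If
$\rho<\delta$, then $J_\rho=L_\rho[B]$ is a union of admissible sets.
\item[\rm(b)] Suppose that $\rho$ is not a cardinal of $J_{\delta+\omega}$. Then
there are $\pi<\rho$, a limit ordinal $\eta$, and the following objects definable
over $J_\delta$.
\begin{itemize}
\item An increasing sequence $\langle h_i\rangle_{i<\eta}$ of partial maps
$\pi\to\rho$, each in $J_\delta$, whose union is onto $\rho$.
\item A map $F$ from a set $D\subseteq\pi$ onto $J_\delta$, and an increasing
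sequence $\langle D_i\rangle_{i<\eta}$ with union $D$, such that each relation
$\{(x,y)\in D_i^2:F(x)\in F(y)\}$ is in $J_\delta$.
\end{itemize}
\end{enumerate}
\end{fact}

For (b), take $n$ such that the $(n+1)$st projectum is below $\rho$ and the $n$th
projectum $\eta$ is not. There is a partial $\Sigma_n$ map $F_0$ from $J_\eta$ onto
$J_\delta$. There is also a partial map $h$ from some $\pi<\rho$ onto $J_\eta$ which
is $\Sigma_1$ over the $n$th reduct. Put $F=F_0\circ h$, and obtain $h_i$ and $D_i$
from the $i$th approximation to $h$. The required sets lie in $J_\delta$ because
$\Sigma_n$ subsets of $J_\eta$ are amenable.

Fix a limit $\alpha>\lambda$, and put $\cC=\cC_\alpha$ and $\tau=\cC\cap\mathrm{Ord}$.
By Lemma~\ref{codes}, $L_\tau(X)\subseteq\cC$ and $Z\in\cC$. Let $\mathsf T$ be the
common theory of the structures $\langle L_\xi(X),\in,X,B\rangle$, for additively
closed $\xi>\lambda$. It is a real of $L(X)$, so $\mathsf T\in Z\subseteq\cC$.

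\begin{definition}
Let $P\in\cC$ be transitive with $X,B\in P$. A \emph{$P$-model} is a model
$\fA\models\mathsf T$ which end-extends $P$. We write $o(\fA)$ for the height of its
well-founded, or \emph{standard}, ordinals.
\end{definition}

The well-founded $P$-models are, up to isomorphism, the additively closed levels
$L_\xi(X)$ which include $P$. In an ill-founded one, the standard levels are
computed correctly and there is no least nonstandard ordinal.

\begin{lemma}\label{ville}
Let $\fA$ be a $P$-model.
\begin{enumerate}
\item[\rm(i)] If $\fA$ is ill-founded, then $o(\fA)$ is admissible and exceeds the
height of every well-founded relation in $P$.
\item[\rm(ii)] Let $\lambda<\rho\in P$ and $\cf\rho>\omega$. Suppose that $\rho$ is an
element and a cardinal of $J_d^\fA$. Then every relation on $\rho$ in $J_d^\fA$ which
is well-founded in $\fA$ is really well-founded.
\end{enumerate}
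\end{lemma}
\begin{proof}
(i) This is Ville's argument \cite{Bar}. The witnesses for an instance of
$\Delta_0$-collection in $L_{o(\fA)}[B]$ lie in every nonstandard level. The least
level which contains enough witnesses is therefore standard.

For a well-founded relation in $P$, the model $\fA$ has the sets $R_i$ of points of
rank less than $i$, for $i$ up to a nonstandard bound. Suppose that the height is at
least $o(\fA)$. If some point gets a nonstandard rank, then the rank of a minimal such
point is the least nonstandard ordinal. If none does, then the first $i$ with
$R_i=R_{i+1}$ is the least nonstandard ordinal. Both are impossible.

(ii) A descending $\omega$-sequence would be bounded in $\rho$. By Fact~\ref{fs}(a),
bounded restrictions of the relation lie in $L_\rho[B]$, and well-foundedness is
absolute for that set.
\end{proof}

\begin{lemma}\label{pin}
Let $S\subseteq P$ belong to $\cC$. Let $\chi$ be a sentence with constants from $P$
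and predicates for $P$ and $S$. Suppose that $\chi$ has $P$-models and that all of them
are well-founded. Then the least of these models $L_\xi(X)$ has $\xi<\tau$.
\end{lemma}
\begin{proof}
Add to $\chi$ the assertion that no earlier additively closed level includes $P$ and
satisfies $\chi$. Now $L_\xi(X)$ is the only $P$-model of $\chi$. Each of its elements
is definable from ordinals and elements of $P$. By minimizing the ordinals, we see that
the elements definable from $P$ form an elementary submodel, again a $P$-model of
$\chi$. So $L_\xi(X)$ is isomorphic to the term model of its theory $t$ with constants
from $P$.

This $t$ is the only complete consistent theory which includes $\mathsf T+\chi$, has
definable witnesses, and has a term model that end-extends $P$ and interprets $P,S$
correctly. These conditions are first-order over a transitive set in $\cC$. By
Lemma~\ref{codes}(i), $t$ and the collapse of its term model belong to $\cC$.
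\end{proof}

\begin{lemma}\label{spill}
Let $S\subseteq P$ belong to $\cC$. Suppose that $S$ is $\Sigma_1$-definable over
$L_\theta(X)\supseteq P$ with parameters in $P$, and that $o(\fA)\ge\theta$ for every
ill-founded $P$-model $\fA$. Then $S\in L_\tau(X)$.
\end{lemma}
\begin{proof}
Let $\psi$ be the defining formula. Let $\zeta\le\theta$ be least such that
$P\subseteq L_\zeta(X)$ and $\psi$ defines $S$ over $L_\zeta(X)$. Let $\chi$ say that
there is a least ordinal $z$ with these two properties, and that every ordinal is below
$z\cdot n$ for some $n<\omega$. It holds in $L_{\zeta\cdot\omega}(X)$.

In an ill-founded $P$-model of $\chi$, the ordinal $z$ is nonstandard. Each nonstandard
level below $z$ includes $L_\zeta(X)$ and is included in level $z$. So $\psi$ defines $S$
over it, contrary to the minimality of $z$. Hence Lemma~\ref{pin} applies, and
$\zeta<\tau$.
\end{proof}

\section{The hierarchy above $\lambda$}\label{above}

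We still argue in $U_0$. Fix a cardinal $\Lambda\ge\lambda$. An ordinal is \emph{covered
at} $\sigma$ if it is the union of countably many ranges of partial functions in
$L_\sigma[B]$, each with domain bounded in $\Lambda$.

\begin{lemma}\label{game}
Let $K=I_\beta\in L_\gamma(X)$ and $|\gamma|=\Lambda$. Suppose that $\gamma$ is covered at
$\sigma\ge\gamma$, and let $\theta$ be the least admissible ordinal above $\sigma$.

Then $I_{\beta+1}\subseteq L_\theta(X)$, and $I_{\beta+1}$ is defined over $L_\theta(X)$ by a
$\Sigma_1$ formula $\psi(\cdot,\sigma)$. The formula and its other parameters do not depend
on $\sigma$, and those parameters lie in $L_{\gamma\cdot\omega}(X)$. The relations
``$\varphi(p)$ has a unique solution over $K$'' and ``it has one, and $x$ belongs to it'' are
also $\Sigma_1$ over $L_\theta(X)$.
\end{lemma}
\begin{proof}
We show that the falsity of a $\Sigma^1_1$ sentence about $\langle K,\in,T\rangle$, where
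$T\in L_\theta(X)$, is uniformly $\Sigma_1$ over $L_\theta(X)$. Write the sentence as
$\exists\bar Q\,\forall\bar x\,\exists\bar y\,\vartheta$, with $\vartheta$ quantifier-free and
parameters treated as predicates.

Take a surjection $j:\gamma\to K$. Let $\mathcal F$ consist of the finite unions of sets
$j[\ran k]$, where $k\in L_\sigma[B]$ is a partial map into $\gamma$ with domain bounded in
$\Lambda$. There is an increasing sequence $\langle C_n\rangle$ in $\mathcal F$ with union $K$.

Consider the following game. In round $n$, player I plays $Y_n\in\mathcal F$. Player II plays
a set $Z_n\in\mathcal F$ which includes $Y_n$ and the earlier $Z_m$. She also extends her
interpretation of $\bar Q$ to $Z_n$, and extends to $Z_n$ a function $d$ from tuples $\bar x$ to
$\omega$. Each $\bar x$ in $Z_n$ with $d(\bar x)\le n$ must have a witness $\bar y$ in $Z_n$.
Player II loses if she cannot move.

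If the sentence is true, II wins. She plays $Z_n\supseteq C_n$, and lets $d(\bar x)$ be the least
$m$ such that $C_m$ contains a witness. If II has a winning strategy, then her replies to
$\langle C_n\rangle$ verify the sentence. So the sentence is false exactly when the initial position
has a rank in the open game for I.

All bounded subsets of $\Lambda$ lie in $L_\Lambda[B,G_1]$. Hence, for $j\in L_\theta[B,G_1]$, the
game tree is an element of this admissible set, and ranks are computed there. So falsity is
equivalent to a $\Sigma_1$ statement over $L_\theta(X)[G_2]$, namely that for some $j$ the initial
position has a rank.

Let $q_0\in G_2$ force that all bounded subsets of $\Lambda$ lie in $L_\Lambda[B,\dot G_1]$. By
homogeneity, $\gamma$ is covered at $\sigma$ in every $\bb T$-generic extension of $L(X)$. So in each
such extension containing $q_0$, the $\Sigma_1$ statement implies falsity. By homogeneity again, the
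sentence is false in $U_0$ exactly when some $q\le q_0$ forces the $\Sigma_1$ statement. This
condition is $\Sigma_1$ over $L_\theta(X)$.

If $T$ is the unique solution of a formula, then both $x\in T$ and $x\notin T$ say that a
$\Sigma^1_1$ sentence is false. So $T\in L_\theta(X)$ by $\Delta_1$-separation. Finally, ``$T$ is a
solution and there is no other'' is $\Sigma_1$ by the above.
\end{proof}

\begin{theorem}\label{catch}
If $\alpha>\lambda$ is a limit and $\tau=\cC_\alpha\cap\mathrm{Ord}$, then $\cC_\alpha=L_\tau(X)$.
\end{theorem}
\begin{proof}
We use induction on $\alpha$. Limits of limits are immediate, so let $\alpha=\beta_0+\omega$ with
$\beta_0$ a limit, and put $\cC=\cC_\alpha$. It is enough to show that $I_{\beta_0+n}\in L_\tau(X)$
for all $n$. Indeed, the collapse of a well-founded relation in $L_\tau(X)$ of height less than
$\tau$ lies in $L_\tau(X)$.

\medskip\noindent\emph{Step 1: the set $I_{\beta_0}$.}
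We may assume $\beta_0>\lambda$. By induction $\cC_{\beta_0}=L_{\tau_0}(X)$ for some $\tau_0$. By
Lemma~\ref{codes}(ii), $I_{\beta_0}$ is $\Sigma_1$ over $L_{\tau_0}(X)$. The parameters are an earlier
level and an ordinal $\omega^\varepsilon\le\beta_0$, which is not needed if it equals $\tau_0$. Let $P$
be $I_{\beta_0}$ with this ordinal added when it is needed. It contains well-founded relations of
heights cofinal in $\tau_0$. Lemmas \ref{ville}(i) and \ref{spill} give $I_{\beta_0}\in L_\tau(X)$.

\medskip
Now let $K=I_\beta\in L_\gamma(X)$, where $\beta_0\le\beta<\alpha$ and $\beta_0\le\gamma<\tau$. Put
$S=I_{\beta+1}$ and $\Lambda=|\gamma|$. We must show that $S\in L_\tau(X)$.

If $\gamma$ is covered at some $\sigma<\tau$, we may take $\sigma\ge\gamma$. Lemmas \ref{game},
\ref{ville}(i) and \ref{spill}, with $P=S\cup L_{\sigma\cdot\omega}(X)$, then finish the proof.

Otherwise let $\rho\le\gamma$ be the least ordinal not covered at any $\sigma<\tau$. Then
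$\rho\ge\Lambda$, $\rho>\lambda$, and $\rho$ is a cardinal of $J_\tau=L_\tau[B]$. By Fact~\ref{fs}(a),
every $\pi<\rho$ is covered at $\rho$. Hence $\cf\rho>\omega$.

\medskip\noindent\emph{Step 2: levels in which $\rho$ is the largest cardinal.}
Say that $\xi$ is \emph{low} if $\xi$ is additively closed and $\rho$ is the largest cardinal of
$L_\xi[B]$. By Lemma~\ref{ville}(ii), any $P$-model with $\rho\in P$ which asserts this of its own
$L[B]$ is well-founded. So Lemma~\ref{pin} gives:
\begin{itemize}
\item[$(*)$] if $x\in\cC$ lies in $L_\xi(X)$ for a low $\xi$, then it does so for a low $\xi<\tau$.
\end{itemize}
If $\rho$ is a cardinal of $L[B]$, then $\rho=\Lambda$. In this case $S\in L_{\Lambda^+}(X)$ by the
L\"owenheim--Skolem theorem, and $(*)$ applies. So assume that $\rho$ is a cardinal of $J_\delta$ but not
of $J_{\delta+\omega}$, where $\delta\ge\tau$.

\medskip\noindent\emph{Step 3: models which collapse $\rho$.}
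Let $P\supseteq L_{\gamma\cdot\omega}(X)$. Let $\chi_0$ say that for some $d>\rho$, the ordinal $\rho$ is
a cardinal of $J_d$ but not of $J_{d+\omega}$, and every ordinal is below $d\cdot n$ for some $n$. It
holds in $L_{\delta\cdot\omega}(X)$. We claim:
\begin{itemize}
\item[$(**)$] if $\fA$ is an ill-founded $P$-model of $\chi_0$, then $J_d^\fA$ has a least cardinal
$\sigma>\rho$, the ordinal $\sigma$ is standard, and $\rho$ is covered at $\sigma$.
\end{itemize}
Note that $d$ is nonstandard, and apply Fact~\ref{fs}(b) inside $\fA$. Suppose that $\eta^\fA$ has
uncountable cofinality in $U_0$. Then every countable subset of $J_d^\fA$ lies in some $F[D_i]$, which
is well-founded by Lemma~\ref{ville}(ii). This is impossible.

So countably many of the $h_i$ have ranges covering $\rho$. Compose them with a cover of $\pi$ at $\rho$.
This covers $\rho$ by countably many functions in $J_d^\fA$ with domains bounded in $\Lambda$. By
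Lemma~\ref{ville}(ii), all ordinals of size at most $\rho$ in $J^\fA_d$ are standard. Hence $\sigma$
exists and is standard. The covering functions lie in $L_\sigma[B]$ by Fact~\ref{fs}(a). This proves
$(**)$. Observe that $\sigma\ge\tau$, by the choice of $\rho$.

Take $P=L_{\gamma\cdot\omega}(X)$. If $\rho$ were the largest cardinal of $J_\delta$, we could add this to
$\chi_0$. Then $(**)$ and Lemma~\ref{pin} would give $\delta<\tau$. So $J_\delta$ has a least cardinal
$\rho^*>\rho$, and $\rho^*$ is low.

Since $\delta\ge\tau$, Lemma~\ref{pin} also shows that $\chi_0$ has an ill-founded $P$-model $\fA$. Fix
one, with its $\sigma$, and let $\theta$ be the least admissible ordinal above $\sigma$. We have
$o(\fA)\le\delta$, since otherwise $d=\delta$ would be standard. Hence
\[
\tau\le\sigma\le\rho^*\qquad\text{and}\qquad\theta\le o(\fA)\le\delta .
\]
By $(*)$ with $x=\gamma$, there is a surjection $\rho\to\gamma$ in $L_\tau[B]$. So $\gamma$ is covered at
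$\sigma$, and likewise at the $\sigma$ of any model as in $(**)$. Thus Lemma~\ref{game} applies. If
$\sigma<\rho^*$, then $\theta<\rho^*$ and $S\in L_{\rho^*}(X)$, so we finish by $(*)$. Assume from now on
that $\sigma=\rho^*$.

\medskip\noindent\emph{Step 4: the case when $\theta<\delta$ or $S\in L_\theta(X)$.}
The set $K$ has size at most $\rho$ in $L_{\rho^*}[B,G_1]$, so $S$ can be coded by some $u\subseteq\rho$.
If $\theta<\delta$, take $u$ to be $\Sigma_1$ over $L_\theta[B,G_1]$, by the last clause of
Lemma~\ref{game}. If $S\in L_\theta(X)$, take $u\in L_\theta[B,G_1]$, by Lemma~\ref{surj}. In either case
$u$ has an $\bb S$-name in $J_\delta$ which is a subset of $\rho\times\bb S$. This name lies in
$J_{\rho^*}$ by Fact~\ref{fs}(a). Therefore $S\in L_{\rho^*}[B,G_1]$.

By $\Sigma_1$-collection in $L_\theta[B,G_1]$, the witnesses to $\psi(T,\sigma)$ for $T\in S$ lie in a
bounded level of $L(X)$. So $S\in L_\theta(X)$. Since $|\bb S|\le\rho$, the ordinal $\rho^*$ remains a
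cardinal of $L_\theta[B,G_1]$. Condensation then gives $L_{\rho^*}[B,G_1]\prec_1L_\theta[B,G_1]$. Hence
$S\in L_{\rho^*}(X)$, and $(*)$ applies.

\medskip\noindent\emph{Step 5: the case when $\theta=\delta$ and $S\notin L_\theta(X)$.}
Let $P=S\cup L_{\gamma\cdot\omega}(X)$. Add to $\chi_0$ the following clause: if $\sigma$ is the cardinal
successor of $\rho$ in $J_d$, then $\psi(\cdot,\sigma)$ defines $S$ over $L_d(X)$ and over no earlier
level. The resulting sentence holds in $L_{\delta\cdot\omega}(X)$.

Suppose that $\fA'$ is an ill-founded $P$-model of it, with $\sigma'$ given by $(**)$. By
Lemma~\ref{game}, $\psi(\cdot,\sigma')$ defines $S$ over $L_{\theta'}(X)$, where $\theta'\le o(\fA')$ is
the least admissible ordinal above $\sigma'$. Then it defines $S$ over every nonstandard level below $d$,
contrary to the new clause. So all these models are well-founded, and Lemma~\ref{pin} gives $\delta<\tau$.
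Thus this case cannot occur.
\end{proof}

We can now verify the hypothesis of Theorem~\ref{local}.

\begin{lemma}\label{hit}
Let $\alpha\ge\lambda$ be a limit, and let $\langle z_i\rangle_{i<\kappa^+}$ be a sequence in $I_\alpha$.
There is $k:\kappa\to I_\alpha$ in $I_\alpha$ such that $\{i:z_i\in\ran k\}$ has order type at least
$\kappa\cdot\kappa$.
\end{lemma}
\begin{proof}
To \emph{thin} a sequence means to pass to a subsequence of length $\kappa^+$. If $\alpha=\lambda$, thin so
that all $z_i$ lie in a single $L_\zeta[g_n,b_0,\dots,b_{n-1}]$ with $\zeta<\lambda$. Cover the canonical
indices of the first $\kappa\cdot\kappa$ terms by a constructible set of size $\kappa$. This gives $k$.

Now let $\alpha>\lambda$ and $\cC_\alpha=L_\tau(X)$. We claim that every $\kappa^+$-sequence of ordinals
below $\tau$ can be thinned so that any $\kappa$ of its terms lie in the range of a map $\kappa\to\tau$
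from $L_\tau[B]$.

We argue by induction on a strict upper bound $\rho\le\tau$ for the terms. We may assume that $\rho$ is a
limit and that no thinning is bounded in $\rho$. Then $\cf\rho=\kappa^+$, and any $\kappa$ terms are bounded
in $\rho$. If $\rho$ is a cardinal of $L$, cover them by a bounded constructible set. If $\rho<\tau$ is not
a cardinal of $L_\tau[B]$, pull the sequence back along a surjection from a smaller ordinal.

In the remaining case $\rho>\lambda$, and Fact~\ref{fs}(b) applies with some $\delta\ge\tau$. Write the $i$th
term as $h_{j_i}(x_i)$ with $x_i<\pi$. If $\cf\eta\le\kappa$, thin so that the $j_i$ are bounded in $\eta$.
Thin again by the inductive hypothesis for $\langle x_i\rangle$. Now any $\kappa$ terms lie in the range of
some $h_j\circ k\in J_\delta$, and below some $\rho'<\rho$. The part of this map with values below $\rho'$
lies in $J_\rho$. This proves the claim.

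Each $z_i$ is definable over a level of $L_\tau(X)$ from $X$, some $\langle g_n,b_0,\dots,b_{n-1}\rangle$,
and finitely many ordinals. Thin so that $n$, the formula, and the number of ordinals are fixed. If
$\cf\alpha\le\kappa$, thin also so that all terms lie in one $I_\beta$ with $\beta<\alpha$. Apply the claim to
the level and to each ordinal parameter in turn.

The first $\kappa\cdot\kappa$ remaining terms lie in some $I_\beta$, $\beta<\alpha$, and in the range of a map
$k\in L_\tau(X)$ with domain $\kappa$. Since $I_\beta\in L_\tau(X)$, we may assume that $k$ maps into $I_\beta$.
Then $k\in I_\alpha$ by Lemma~\ref{codes}(ii).
\end{proof}

\section{The model}

It remains to show that the duplicates have no effect above $\lambda$. Let $\bb S_0\in L$ be the forcing of
size $\nu^+$ which adds $(G_*,g)$. View $f=\langle f^n\rangle_{n<\omega}$ as a partial function on
$J_1\times\kappa^+$. It is definable over $X$.

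\begin{definition}
Given a set $\mathcal N\in L_\lambda$ of triples, and $q\in\bb S_0$, put
\[
t_q=\{i<\kappa:\exists p\subseteq f\ \ (q,p,i)\in\mathcal N\}.
\]
A set $t\subseteq\kappa$ is \emph{old} if, for some $\mathcal N$, it is the union of some of the sets $t_q$.
\end{definition}

Being old is a first-order property of $\langle X,\in,t\rangle$: for some $\mathcal N$, each $i\in t$ lies in
some $t_q\subseteq t$.

\begin{lemma}\label{old}
All subsets of $\kappa$ in $L(X)$ are old. All old sets in $U^+$ belong to $U_0$.
\end{lemma}
\begin{proof}
We have $L(X)\subseteq L[G_*,g,B]$, and the keys add no subsets of $\kappa$. So a set $t\subseteq\kappa$ in
$L(X)$ lies in $L[G_*,g,c,f]$, where $c=\langle c^n\rangle_n$. By Lemma~\ref{act}, this is an extension of
$L[c]$ by the $\kappa^+$-cc forcing $\bb S_0\times\bb D^{\rm act}_{J_1}$. A nice name for $t$ has size $\kappa$,
so it is constructible and serves as $\mathcal N$.

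Conversely, an old set is determined by $\mathcal N$, $f$ and a subset of $\bb S_0$. Since $|\bb S_0|<\kappa$,
that subset lies in $U_0$.
\end{proof}

\begin{lemma}\label{same}
$\Imp^U_\alpha=I_\alpha$ for all $\alpha\ge\lambda$.
\end{lemma}
\begin{proof}
Theorem~\ref{lower} starts the induction, and limit steps are clear. Let $K=\Imp^U_\alpha=I_\alpha$. The model
$U$ is a weakly homogeneous extension of $U_0$. So a unique solution over $K$ in $U$ belongs to $U_0$, and it is
unique there as well.

Conversely, let $T$ be the unique solution of $\varphi$ over $K$ in $U_0$. Then $T\in L(X)$. Write
$\alpha=\beta+n$ with $\beta$ a limit. By Lemma~\ref{surj}, some surjection $s:I_\beta\to K$ is definable over
$K$. Let $\mathcal K$ consist of the maps $s\circ k$, where $k\in I_\beta$ and $k:\kappa\to I_\beta$. Let
$\varphi^*$ be the conjunction of $\varphi$ with the assertion that the preimage of the solution under each member
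of $\mathcal K$ is old. This is first-order over $K$, and $T$ satisfies it by Lemma~\ref{old}.

Let $T'\in U$ be any solution of $\varphi^*$. It lies in the $\bb D_{J_1}$-generic extension of $U_0$ by all the
functions $f'_j$, $j\in J_1$. By Lemmas \ref{hit} and \ref{old}, Theorem~\ref{local} applies. So $T'$ lies in an
$\Add$-generic extension of $U_0$.

By Lemma~\ref{sym}(ii), that extension is again a $\bb T$-generic extension of $L(X)$. By homogeneity, $T$ is the
only solution of $\varphi$ in it. Hence $T'=T$, and so $T\in\Imp^U_{\alpha+1}$.
\end{proof}

The model $U$ satisfies ZFC and lies between $L$ and $U^+$, so it is a set-generic extension of $L$.
Lemma~\ref{same} gives $\Imp^U\subseteq L(X)$. Equality holds because $\Imp^U$ is an inner model of ZF containing
$X$. Finally, Lemma~\ref{sym}(i) gives
\[
\Imp^U\cap V_{\alpha_0}=Z=M\cap V_{\alpha_0}.
\]
\hfill$\Box$ (Theorem~\ref{main})

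\begin{thebibliography}{99}\small
\bibitem{AS} U.~Abraham and S.~Shelah, Coding with ladders a well ordering of the reals, \emph{J. Symbolic Logic} 67 (2002), 579--597.
\bibitem{Bar} J.~Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.
\bibitem{CM} C.~C. Chang and Y.~N. Moschovakis, The Suslin--Kleene theorem for $V_\kappa$ with cofinality$(\kappa)=\omega$, \emph{Pacific J. Math.} 35 (1970), 565--569.
\bibitem{DS} K.~J. Devlin and S.~Shelah, A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$, \emph{Israel J. Math.} 29 (1978), 239--247.
\bibitem{En} A.~Enayat, On the Leibniz--Mycielski axiom in set theory, \emph{Fund. Math.} 181 (2004), 215--231.
\bibitem{GH} M.~J. Groszek and J.~D. Hamkins, The implicitly constructible universe, \emph{J. Symbolic Logic} 84 (2019), 1403--1421.
\bibitem{HL} J.~D. Hamkins and C.~Leahy, Algebraicity and implicit definability in set theory, \emph{Notre Dame J. Formal Logic} 57 (2016), 431--439.
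\bibitem{JechAC} T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.
\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.
\bibitem{Jen70} R.~B. Jensen, Definable sets of minimal degree, in \emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970, 122--128.
\bibitem{Jen72} R.~B. Jensen, The fine structure of the constructible hierarchy, \emph{Ann. Math. Logic} 4 (1972), 229--308.
\bibitem{JS} R.~B. Jensen and R.~M. Solovay, Some applications of almost disjoint sets, in \emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970, 84--104.
\bibitem{KL} V.~Kanovei and V.~Lyubetsky, A countable definable set of reals containing no definable elements, arXiv preprint, August 2014.
\bibitem{KMV} J.~Kennedy, M.~Magidor and J.~V\"a\"an\"anen, Inner models from extended logics: Part 2, arXiv preprint, 2020.
\bibitem{SZ} R.~Schindler and M.~Zeman, Fine structure, in \emph{Handbook of Set Theory}, Springer, 2010, 605--656.
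\end{thebibliography}

\end{document}
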